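# A short proof of the main theorem on $kq$-resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Culver and Quigley determined the 0- and 1-lines of the 2-complete $kq$-resolution over an algebraically closed field of characteristic zero, and gave a vanishing line of slope $1/5$. We reprove their theorem, with the same intercept, without computing the ring of cooperations and without using any result on the classical $bo$-resolution. The vanishing line follows from the injectivity of a Hurewicz map. The 1-line follows from a dimension count in a single Chow degree.

## 1. Introduction

We work with 2-complete cellular motivic spectra over an algebraically closed field of characteristic zero. Let $S$ be the sphere, $kq$ the very effective cover of Hermitian K-theory, and $q:kq\to I$ the cofiber of the unit. Write $I^n=I^{\wedge n}$. The cofiber sequences
$$I^n\xrightarrow{\ h\ }kq\wedge I^n\xrightarrow{\ q\wedge 1\ }I^{n+1}\xrightarrow{\ \partial\ }\Sigma^{1,0}I^n \tag{1}$$
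define the *$kq$-resolution*
$$E_1^{n,t,u}=\pi_{t,u}(kq\wedge I^n)\Longrightarrow\pi_{t-n,u}S,\qquad d_1=h\circ(q\wedge1).$$

The classes $\tau$, $\eta$ and $\beta=v_1^4$ have bidegrees $(0,-1)$, $(1,1)$ and $(8,4)$. Put
$$R=\mathbb F_2[\tau,\eta,\beta]/(\tau\eta^2),$$
and let $\rho(k)$ be the 2-adic valuation of $8k$.

**Theorem A** (Culver–Quigley [CQ, Theorem 5.1]).

1. $E_\infty^{0,*,*}=\mathbb Z_2[\tau]\oplus\eta\cdot\pi_{**}kq\cong\mathbb Z_2[\tau]\oplus\Sigma^{1,1}R$.
2. As a $\mathbb Z_2[\tau]$-module,
$$E_\infty^{1,*,*}\cong\bigoplus_{k\ge1}\Sigma^{4k,2k}\,\mathbb Z/2^{\rho(k)}[\tau]\ \oplus\ R\{y\},\qquad |y|=(9,5).$$
Every nonzero class on this line is $v_1$-periodic: no cycle representing it is annihilated by a power of $v_1^4$.
3. If $6n>t+7$, then $E_2^{n,t,u}=0$, and hence $E_\infty^{n,t,u}=0$.

**Corrections to the printed statement.** We write the $h_0$-tower of [CQ] as $\mathbb Z_2$. We have also corrected three slips in the formulas there.

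- The printed 0-line includes $\tau^av_1^{4i}$ for $i\ge1$. These elements have infinite order in $\pi_{**}kq$, so they cannot come from a positive stem of $S$.
- The printed sum in (2) starts at $k=0$. But $\rho(0)$ is undefined and $E_1^{1,0,*}=0$.
- The printed relation on $y$ is $\tau\eta^3y=0$, where we have $\tau\eta^2y=0$. The printed relation would leave a $\tau$-free class on the 1-line in stem 10. This is impossible, because the classical 2-primary 10-stem is $\mathbb Z/2$ and is detected by $ko$.

### Previous work

The classical model is Mahowald's analysis of the $bo$-resolution [M1, M2]. It was developed by Lellmann–Mahowald [LM] and streamlined by Beaudry–Behrens–Bhattacharya–Culver–Xu [B+].

The proof in [CQ] decomposes $H_{**}kq$ into Brown–Gitler comodules and computes their Ext groups by induction. It then imports Mahowald's collapse theorem, differentials and bounded torsion theorem. Finally it compares the resolutions of four finite spectra. This is the only proof of Theorem A that I know of; see [Mo3] for a recent survey. Morris has studied the cooperations over $\mathbb R$ and over finite fields [Mo1, Mo2]. The $\eta$-periodic sphere was computed by Andrews–Miller [AM] and, over general fields of characteristic not two, by Bachmann–Hopkins [BH].

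### What is new

The proof below uses none of those computations. It rests on two observations. The first is the following statement, from which part (3) follows by a diagram chase.

**Theorem B.** For $n\ge1$ and $t\le6n-3$, the map $h:\pi_{t,u}I^n\to\pi_{t,u}(kq\wedge I^n)$ is injective.

We deduce it from Adams' 1966 vanishing theorem, by working modulo $\tau$ and estimating weights.

The second observation is that, for the 1-line of $E_\infty$, one needs $E_1^{1,t,u}$ only when $t=2u-1$. There a dimension count and a triangular matrix give a basis. Everything else follows by multiplication by $\eta$ and $\tau$, together with the classical $e$-invariant.

Some ideas are borrowed. Passing from an $A(1)$-free module to the sphere by Bocksteins is Mahowald's idea. Viewing cooperations as functions of Adams operations, and constructing them from $\mathbb{HP}^\infty$, goes back to Adams–Harris–Switzer [AHS]. Lemma 5 below is a form of the calculation of $\eta$-periodic cooperations (compare [BH]), and we prove it directly.

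## 2. Standard inputs

Base change between algebraically closed fields of characteristic zero preserves $kq$ [BHo, Appendix B]. It is an isomorphism on $\pi_{**}S$ [WØ], hence an equivalence on 2-complete cellular spectra. So we work over $\mathbb C$, with Betti realization $Re$. Classical spectra are also 2-completed.

For a bidegree $(t,u)$, we call $u$ the *weight*, $t-u$ the *coweight*, and $t-2u$ the *Chow degree*. We write $H$ for mod 2 motivic homology and $\Lambda$ for an exterior algebra over $\mathbb F_2$.

**(S) The sphere** [HKO2, Is]. We have $\pi_{t,u}S=0$ if $t<0$ or $u>t$, and $\pi_{0,*}S=\mathbb Z_2[\tau]$. For $t>0$, the $\mathbb Z_2[\tau]$-module $\pi_{t,*}S$ is finitely generated and killed by a power of 2. On homotopy groups, $Re$ is the colimit along $\tau$. Moreover
$$\pi_{t,u}(S/\tau)=\operatorname{Ext}_{BP_*BP}^{2u-t,\,2u}(BP_*,BP_*),$$
and the $\tau$-Bockstein spectral sequence is the classical Adams–Novikov spectral sequence. The long exact sequence of $S/\tau$ therefore gives, as in [GI],
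$$Re:\pi_{t,u}S\xrightarrow{\ \cong\ }\pi_t^s\qquad\text{for }t>0,\ t-2u\ge-2. \tag{2}$$
It also identifies $\pi_{2u-1,u}S/\tau\pi_{2u-1,u+1}S$ with the Adams–Novikov group ${}^{AN}E_\infty^{1,2u}$.

**(K) The spectrum $kq$** [ARØ, IS]. We have $Re(kq)=ko$, $kq/\eta=kgl$, and $\pi_{**}kgl=\mathbb Z_2[\tau,v_1]$ with $|v_1|=(2,1)$. Also $H^{**}kq=A/\!/A(1)$ and
$$\pi_{**}kq=\mathbb Z_2[\tau,\eta,\alpha,\beta]/(2\eta,\ \tau\eta^3,\ \eta\alpha,\ \alpha^2-4\beta),\qquad|\alpha|=(4,2).$$

**(A) The Adams spectral sequence** [DI, HKO1, Man]. The motivic Adams spectral sequence converges for 2-complete connective cell spectra of finite type.

We also use three classical results from the 1960s.

**(V) Adams' vanishing theorem** [A1]. Let $X$ be a comodule over the classical mod 2 dual Steenrod algebra. Suppose $X$ is free over $A(0)$ and zero below degree $b$. Then $\operatorname{Ext}^{s,d}(\mathbb F_2,X)=0$ for $d<b+3s-2$.

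**(J) The $d$- and $e$-invariants** [A2]. For $i\ge0$ there is an element $\mu_i\in\pi^s_{8i+1}$ with nonzero image in $\pi_{8i+1}KO$. For $k\ge1$ there is an element $\gamma_k\in\pi_{4k-1}^s$ whose real $e$-invariant generates
$$\pi_{4k}KO/(\psi^3-1)=\mathbb Z_2/(9^k-1)=\mathbb Z/2^{\rho(k)}.$$
Here $e(a)$ is obtained by extending the unit of $KO$ over the cone on $a$ and applying $\psi^3-1$. By (2) we may regard $\mu_i\in\pi_{8i+1,4i+1}S$ and $\gamma_k\in\pi_{4k-1,2k}S$.

**(N) Novikov's 1-line** [R, §§5.2–5.3]. For $u\ge1$, the group ${}^{AN}E_\infty^{1,2u}$ has order $2$, $4$, $1$, $2^{\rho(u/2)}$ when $u\equiv1,2,3,0\pmod4$, respectively.

### Homology modulo $\tau$

Modulo $\tau$, the dual motivic Steenrod algebra [V] is the Hopf algebra
$$\mathcal A=\mathbb F_2[\xi_1,\xi_2,\dots]\otimes\Lambda(\tau_0,\tau_1,\dots).$$
Both $\xi_k$ and $\tau_k$ have weight $2^k-1$. Their Chow degrees are 0 and 1. We use the conjugates of Milnor's generators, so
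$$\Delta\xi_k=\sum_i\xi_i\otimes\xi_{k-i}^{2^i},\qquad\Delta\tau_k=1\otimes\tau_k+\sum_i\tau_i\otimes\xi_{k-i}^{2^i}.$$
The sub-Hopf algebra $\mathcal P=\mathbb F_2[\xi_1,\xi_2,\dots]$, graded by weight, is the classical dual Steenrod algebra. We use the quotient Hopf algebras
$$\mathcal E=\Lambda(\tau_0,\tau_1,\dots),\qquad\mathcal B=\Lambda(\tau_0,\xi_1,\tau_1),\qquad\mathcal D=\Lambda(\xi_1,\tau_1).$$

By (K), $H_{**}kq$ is free over $\mathbb F_2[\tau]$, and
$$N:=H_{**}(kq)/\tau=\mathcal A\,\square_{\mathcal B}\,\mathbb F_2=\mathbb F_2[\xi_1^2,\xi_2,\dots]\otimes\Lambda(\tau_2,\tau_3,\dots).$$
Put $\bar N=N/\mathbb F_2$ and $\bar N^n=\bar N^{\otimes n}=H_{**}(I^n)/\tau$. The comodule $\bar N^n$ lies in weights $\ge2n$ and Chow degrees $\ge0$.

The ring $\mathbb Z_2[\tau]$ is graded local and Noetherian. So the usual process of killing minimal sets of generators of homotopy groups gives $I^n$ a minimal cell structure, with cells indexed by a basis of $\bar N^n$. These cells have dimension at least $4n$. Hence the $kq$-resolution converges strongly:
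$$E_\infty^{n,s+n,u}=F^n/F^{n+1},\qquad F^n=\operatorname{im}(\pi_{s+n,u}I^n\to\pi_{s,u}S).$$

## 3. An estimate for Ext

Write $\operatorname{Ext}^{s,t,u}(X)$ for $\operatorname{Ext}_{\mathcal A}^{s,t,u}(\mathbb F_2,X)$, and $\operatorname{Ext}^{s,u}(X)$ for the sum over $t$. A subscript indicates a different Hopf algebra. The *stem* is $t-s$.

The operations $Q_0,Sq^2,Q_1$ dual to $\tau_0,\xi_1,\tau_1$ act on $N$ as derivations. Their nonzero values on generators are
$$Q_0\tau_k=\xi_k,\qquad Sq^2\xi_k=Q_1\tau_k=\xi_{k-1}^2\qquad(k\ge2).$$
Consequently
$$H(N;Q_0)=\mathbb F_2[\xi_1^2],\qquad H(N;Sq^2)=\Lambda(\tau_2,\tau_3,\dots). \tag{3}$$

**Lemma 1.** $\operatorname{Ext}_{\mathcal D}^{s,u}(\bar N^n)=0$ if $s\ge1$ and $u-s<3n-1$.

*Proof.* As a module over $\Lambda(Sq^2,Q_1)$, the dual of $\mathcal D$, we have
$$N=\bigotimes_{k\ge2}\mathbb F_2[\xi_{k-1}^2]\{1,\xi_k,\tau_k,\xi_k\tau_k\}.$$
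The $k$th factor is the direct sum of $\mathbb F_2\{1\}$, the module $V_k=\mathbb F_2\{\xi_k,\tau_k,\xi_{k-1}^2\}$, and the free module on the elements $\xi_{k-1}^{2j}\xi_k\tau_k$, $j\ge0$. So, up to free summands, $\bar N^n$ is a sum of tensor products of at least $n$ modules $V_k$.

Use Tate cohomology, which agrees with Ext for $s\ge1$ and vanishes on free modules. The Tate cohomology of $\mathbb F_2$ is polynomial on two classes with $s=u=1$ in degrees $s\ge0$. By duality it has $u=s-1$ in degrees $s<0$. So it lies in $u-s\ge-1$.

The module $V_k$ is the kernel of a surjection from a free module onto a copy of $\mathbb F_2$ in weight $2^k$. Tensoring with $V_k$ therefore shifts $(s,u)$ by $(1,2^k)$. This raises $u-s$ by at least 3. ∎

**Proposition 2.** Let $n\ge1$, $s\ge1$ and $t-s\le6n-3$. Then multiplication by $h_0=[\tau_0]$ is injective on $\operatorname{Ext}^{s,t,u}(\bar N^n)$.

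*Proof.* The element $\tau_1'=\tau_1+\tau_0\xi_1$ has coproduct $\tau_1'\otimes1+\xi_1\otimes\tau_0+1\otimes\tau_1'$. So
$$M=\Lambda(\tau_0),\qquad L=\Lambda(\tau_0,\tau_1'),\qquad W=\mathbb F_2\{1,\xi_1\}$$
are left subcomodules of $\mathcal A$. Put $U=L\otimes W$. As $\mathcal B$-comodules, $U\cong\mathcal B$ and $M\cong\mathcal B\,\square_{\mathcal D}\,\mathbb F_2$. There are exact sequences
$$0\to L\to U\to\Sigma^{2,1}L\to0,\qquad0\to M\to L\to\Sigma^{3,1}M\to0, \tag{4}$$
$$0\to\bar N^m\to N\otimes\bar N^m\to\bar N^{m+1}\to0. \tag{5}$$
Recall the change of rings isomorphism $\operatorname{Ext}(N\otimes X)=\operatorname{Ext}_{\mathcal B}(X)$.

*Step 1: $\operatorname{Ext}^{s,u}(\bar N^n\otimes U)=0$ for $s\ge1$ and $u-s<3n$.*

We have $\operatorname{Ext}_{\mathcal E}(U)=\mathbb F_2[a_2,a_3,\dots]\otimes W$, where $a_k=[\tau_k]$. Its part of cohomological degree $j$ lies in weights $\ge3j$. As a $\mathcal P$-comodule that part is $A(0)$-free, because $W$ is. Apply (V) to the Cartan–Eilenberg spectral sequence
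$$\operatorname{Ext}_{\mathcal P}^i(\operatorname{Ext}^j_{\mathcal E}(U))\Longrightarrow\operatorname{Ext}^{i+j}(U).$$
It shows that $\operatorname{Ext}^{r,u}(U)=0$ for $u<3r-2$.

Since $U\cong\mathcal B$, the comodule $N\otimes\bar N^m\otimes U$ has no higher Ext. So (5) gives $\operatorname{Ext}^{s,u}(\bar N^n\otimes U)\cong\operatorname{Ext}^{s+n,u}(U)$ for $s\ge1$. This group vanishes, since $u<3n+s\le3(n+s)-2$.

*Step 2: for $C=M$ or $L$, we have $\operatorname{Ext}^{s,u}(\bar N^n\otimes C)=0$ if $u-s<3n-1$ and $u<2s$.*

For $m\ge n$, $r\ge1$ and $u-r<3m-1$, the group $\operatorname{Ext}^{r,u}(N\otimes\bar N^m\otimes C)$ is zero. For $M$ this is Lemma 1 and change of rings. For $L$ it then follows from (4).

The inequality $u-r<3m-1$ is preserved by $(m,r)\mapsto(m+1,r-1)$. Applying (5) repeatedly, we see that $\operatorname{Ext}^{s,u}(\bar N^n\otimes C)$ is a quotient of $\operatorname{Ext}^{0,u}(\bar N^{n+s}\otimes C)$. That group is zero for $u<2(n+s)$.

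*Step 3: $\operatorname{Ext}^{s,u}(\bar N^n\otimes M)=0$ for $s\ge1$ and $u-s<3n-2$.*

For $(C,C')=(L,U)$ or $(M,L)$, (4) gives an exact sequence
$$\operatorname{Ext}^{s,u+1}(\bar N^n\otimes C')\to\operatorname{Ext}^{s,u}(\bar N^n\otimes C)\xrightarrow{\ \delta\ }\operatorname{Ext}^{s+1,u+1}(\bar N^n\otimes C).$$
The map $\delta$ preserves $u-s$. If $u-s<3n-1$, a high enough iterate of $\delta$ is zero, by Step 2.

For $C=L$, Step 1 shows that $\delta$ is injective when $s\ge1$ and $u-s<3n-1$. So the groups for $L$ vanish in that range. For $C=M$, the map $\delta$ is then injective when $s\ge1$ and $u-s<3n-2$. So the groups for $M$ vanish in that range.

*Step 4: conclusion.*

The connecting map of $0\to\mathbb F_2\to M\to\Sigma^{1,0}\mathbb F_2\to0$ is $h_0$. By Step 3, $h_0$ is injective on $\operatorname{Ext}^{s,u}(\bar N^n)$ for $s\ge1$ and $u-s<3n-2$.

A nonzero group $\operatorname{Ext}^{s,t,u}(\bar N^n)$ has $t\ge2u$. If also $t-s\le6n-3$, then $u-s\le3n-(s+3)/2$. So only one case remains: $s=1$, $u=3n-1$, $t=2u$.

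When $t=2u$, no $\tau_k$ occurs in the cobar complex. The remaining group is thus $\operatorname{Ext}_{\mathcal P}^{1,3n-1}(\bar N_0^{\otimes n})$, where
$$N_0=\mathbb F_2[\xi_1^2,\xi_2,\dots]=\mathcal P\,\square_{\Lambda(\xi_1)}\,\mathbb F_2,\qquad\bar N_0=N_0/\mathbb F_2.$$
By (3), $\bar N_0$ is $A(0)$-free as a $\mathcal P$-comodule. Dimension shifting as in Step 1 identifies the group with $\operatorname{Ext}_{\mathcal P}^{n,3n-1}(\bar N_0)$. Since $\bar N_0$ begins in weight 2, this is zero by (V). ∎

**Lemma 3.** In stems not divisible by 4, every element of $\operatorname{Ext}(\bar N^n)$ is killed by a power of $h_0$.

*Proof.* This is the standard $h_0$-localization argument. The Cartan–Eilenberg spectral sequence for $\mathbb F_2$ collapses because of the grading by $t-2u$. So $\operatorname{Ext}(\mathbb F_2)=\operatorname{Ext}_{\mathcal P}(\mathbb F_2[a_0,a_1,\dots])$, with $h_0=a_0$.

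Let $\chi$ be the antipode. The map $a_k\mapsto a_0\chi(\xi_k)$ identifies $\mathbb F_2[a_0^{\pm1},a_1,\dots]$ with the cofree comodule $\mathcal P[a_0^{\pm1}]$. Hence $h_0^{-1}\operatorname{Ext}(\mathbb F_2)=\mathbb F_2[h_0^{\pm1}]$.

Now filter $\bar N^n$ by the degree $t$. The resulting spectral sequence for $h_0^{-1}\operatorname{Ext}(\bar N^n)$ starts with $\bar N^n[h_0^{\pm1}]$, and its first differential is $h_0Q_0$. By (3) and the Künneth formula, the next page lies in stems divisible by 4. ∎

## 4. The vanishing line

**Proof of Theorem B.** Fix $t\le6n-3$. The Adams spectral sequence of $I^n/\tau$ has $E_2$-term $\operatorname{Ext}(\bar N^n)$. By Proposition 2, its part in stem $t$ and positive filtration has no $h_0$-power torsion.

If $4\nmid t$, that part is zero by Lemma 3. If $4\mid t$, all of stem $t+1$ is $h_0$-power torsion by Lemma 3, so inductively no differential hits that part. In either case $E_\infty$ has no $h_0$-power torsion in stem $t$ and positive filtration. By (A), we conclude:

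> $(*)$ A 2-power torsion element of $\pi_{t,*}(I^n/\tau)$ with zero image in mod 2 homology is zero.

Let $T\subset\pi_{t,*}I^n$ consist of the 2-power torsion elements with zero image in $H_{**}I^n$. After inverting 2, the ring $\pi_{**}S$ becomes $\mathbb Q_2[\tau]$ and $\pi_{**}kq$ becomes $\mathbb Q_2[\tau,\alpha]$. By the Künneth formula, $h[1/2]$ is injective and $(\pi_{**}I^n)[1/2]$ has no $\tau$-torsion. Since the unit of $H$ factors through $kq$, it follows that $\ker h\subset T$.

Let $x\in T$. By $(*)$, $x=\tau x'$ for some $x'$. Neither $H_{**}I^n$ nor $(\pi_{**}I^n)[1/2]$ has $\tau$-torsion, so $x'\in T$. Thus $T=\tau T$. The weights in $\pi_{t,*}I^n$ are bounded above, so $T=0$. ∎

**Proof of Theorem A(3).** Let $t\le6n-8$. We may assume $n\ge2$, since otherwise $t<0$. Let $x\in E_1^{n,t,u}$ be a cycle. We use the exact sequences of (1).

By Theorem B for $I^{n+1}$, we have $(q\wedge1)x=0$. So $x=h(z)$ for some $z\in\pi_{t,u}I^n$.

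The element $\partial z\in\pi_{t-1,u}I^{n-1}$ lies in $\ker h$, and $t-1\le6(n-1)-3$. By Theorem B for $I^{n-1}$, we have $\partial z=0$. Hence $z=(q\wedge1)x'$ for some $x'$, and $x=d_1x'$. ∎

## 5. The 1-line in negative Chow degree

**Lemma 4.** If $t<2u$, then $\eta:E_1^{n,t,u}\to E_1^{n,t+1,u+1}$ is an isomorphism for all $n$.

*Proof.* The cofiber of $\eta$ on $kq\wedge I^n$ is $kgl\wedge I^n$. Its homotopy vanishes in negative Chow degree, because $\pi_{**}kgl$ and the cells of $I^n$ lie in Chow degrees $\ge0$. In the long exact sequence, the terms on either side of our map have Chow degrees $t-2u$ and $t-2u-1$. ∎

We detect elements of $E_1^1$ with the classical Adams operations $\psi^k$ on $KO$, for $k\in\mathbb Z_2^\times$. These are ring maps, they depend continuously on $k$, and $\psi^{-1}=1$.

Let $\iota:ko\to KO$ be the canonical map. There is a map $\theta_k:Re(I)\to KO$ with $\theta_kq=(\psi^k-1)\iota$. It is unique, because the generator $\eta$ of $\pi_1KO$ extends over $\Sigma ko$. Uniqueness gives $\theta_{-k}=\theta_k$ and $\theta_{kl}=\theta_k+\psi^k\theta_l$.

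For $x\in E_1^{1,t,u}$, define a continuous function
$$f_x:\mathbb Z_2^\times/\{\pm1\}\to\pi_tKO,\qquad f_x(k)=\operatorname{mult}\circ(\iota\wedge\theta_k)\circ Re(x).$$
Then $f_{ax}=Re(a)f_x$ for $a\in\pi_{**}kq$.

The map $\operatorname{mult}\circ(\iota\wedge\theta_k\wedge\psi^k\theta_l)$ sends $Re(d_1x)$ to
$$\operatorname{mult}\circ\big((\psi^k-1)\iota\wedge\psi^k\theta_l\big)\circ Re(x)=\psi^kf_x(l)-f_x(kl)+f_x(k).$$
Therefore
$$d_1x=0\quad\Longrightarrow\quad f_x(kl)=f_x(k)+\psi^kf_x(l). \tag{6}$$

For a boundary $x=d_1a$ we have $f_x(3)=(\psi^3-1)\iota Re(a)$. So $x\mapsto f_x(3)$ induces a homomorphism
$$e:E_2^{1,t,u}\to\pi_tKO/(\psi^3-1).$$
If $a=\partial z\in F^1$, then $a$ is represented by $h(z)$, and $f_{h(z)}(3)=\theta_3Re(z)$. Thus on $F^1/F^2=E^1_\infty\subset E_2^1$ the map $e$ is, up to sign, the real $e$-invariant of (J).

**Lemma 5.** The group $E_1^{1,2u-1,u}$ is zero unless $u=4i+1$ with $i\ge1$. In that case the map $x\mapsto f_x$ is injective on it.

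*Proof.* We bound the dimension from above, and then construct that many elements with independent functions $f_x$.

*Upper bound.* By Lemma 4, inverting $\eta$ does not change the group. By (K), $\eta^{-1}\pi_{**}kq=\mathbb F_2[\eta^{\pm1},\beta]$.

The homotopy of $S$ vanishes in negative coweight, so we may attach each cell of $I$ to cells of smaller coweight. There are finitely many cells in each coweight. Filtering by coweight gives a spectral sequence
$$\bar N\otimes\mathbb F_2[\eta^{\pm1},\beta]\Longrightarrow\eta^{-1}\pi_{**}(kq\wedge I).$$

Its first differential is a matrix of attaching maps in the groups $\pi_{j,j}S$, $j\ge0$. The entries in $\pi_{0,0}S$ are even, by minimality, and act as zero. The entries in $\pi_{1,1}S=\mathbb F_2\{\eta\}$ are detected by $Sq^2$. So the differential is $\eta\,Sq^2$ plus terms that lower the cell dimension by more than 2. Filtering by cell dimension shows that its homology is no larger than
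$$H(\bar N;Sq^2)\otimes\mathbb F_2[\eta^{\pm1},\beta].$$

Now $\tau_k$ has coweight $2^k$. By (3), $H(\bar N;Sq^2)$ has exactly one basis element in each of the coweights $4,8,12,\dots$, and no others. The classes $\eta$ and $\beta$ have coweights 0 and 4. Our group has coweight $u-1$. It therefore vanishes unless $u-1=4i$ with $i\ge1$, and then it has order at most $2^i$.

*Construction of elements.* Fix $j\ge1$ and put $m=2j+1$. Let $z\in\widetilde{ko}^4(\mathbb{HP}^m)$ be the reduced class of the tautological quaternionic line bundle. The powers $z,\dots,z^m$ are a basis of $\widetilde{ko}^*(\mathbb{HP}^m)$. Let $b\in\widetilde{ko}_{4m}(\mathbb{HP}^m)$ be the element of the dual basis corresponding to $z^m$.

After complexifying and pulling back to complex projective space, $z$ becomes $v^{-2}(\ell+\ell^{-1}-2)$. Here $v$ is the Bott class and $\ell$ is the tautological line bundle. The element $\ell^k+\ell^{-k}-2$ is a monic polynomial of degree $k$ in $\ell+\ell^{-1}-2$. So for $k=2l+1$,
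$$\psi^kz=(\text{2-adic unit})\cdot\beta^lz^k+(\text{lower powers of }z). \tag{7}$$

We lift $z$ and $b$ to motivic classes. Call $X$ *good* if $Re$ is bijective on $\pi_{**}X$ in Chow degrees $\ge-1$ and injective in Chow degree $-2$. The spectra $S$ and $kq$ are good, by (S) and (K). Goodness is preserved by $\Sigma^{2r,r}$ for $r\in\mathbb Z$ and, by the five lemma, by extensions.

So we can lift the attaching maps of $\Sigma^{-4}\mathbb{HP}^m$ one at a time. This gives a finite motivic spectrum $X$ with cells in bidegrees $(4r,2r)$. Both $kq\wedge X$ and the function spectrum $F(X,kq)$ are good. Hence $z$ and $b$ lift to $z:X\to kq$ and $b\in\pi_{8j,4j}(kq\wedge X)$. Put
$$b_j=(1\wedge qz)\,b\in E_1^{1,8j,4j}.$$

By construction, $f_{b_j}(k)$ is the coefficient of $z^{2j+1}$ in $(\psi^k-1)z$. Consider the $i$ elements
$$x_j=\eta\beta^{i-j}b_j\in E_1^{1,8i+1,4i+1},\qquad1\le j\le i.$$
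By (7), $f_{x_j}(2l+1)$ is zero for $0\le l<j$, and equals $\eta\beta^i\ne0$ for $l=j$. So the functions $f_{x_j}$ are linearly independent over $\mathbb F_2$. With the upper bound, this proves the lemma. ∎

**Corollary 6.** Let $t<2u$. Then $E_2^{1,t,u}$ has order at most 2, and it is zero unless $t-u=4i$ with $i\ge1$. Moreover $\beta$ acts injectively on $E_1^{1,t,u}$.

*Proof.* Multiplication by $\eta$ commutes with $d_1$ and with $\beta$. By Lemmas 4 and 5 we may therefore assume $(t,u)=(8i+1,4i+1)$.

Adams operations act trivially on $\pi_{8i+1}KO=\mathbb Z/2$. By (6), a cycle $x$ gives a continuous homomorphism $f_x:\mathbb Z_2^\times/\{\pm1\}\to\mathbb Z/2$. The source is procyclic, so there are only two such homomorphisms. Since $f_x$ determines $x$, there are at most two cycles.

The last claim follows from Lemma 5, because $f_{\beta x}=\beta f_x$ and $\beta$ is invertible in $\pi_*KO$. ∎

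## 6. The 0- and 1-lines

**Proof of Theorem A(1).** The 0-line is the image of $\pi_{**}S\to\pi_{**}kq$. In stem 0 this is $\mathbb Z_2[\tau]$. In positive stems it lies in the 2-power torsion subgroup, by (S).

By (K), that subgroup is $\eta\cdot\pi_{**}kq\cong\Sigma^{1,1}R$. It is generated over $\mathbb F_2[\tau,\eta]$ by the elements $\eta\beta^i$. Each $\eta\beta^i$ is the only nonzero element of its bidegree, so it is the image of $\mu_i$. ∎

**Proof of Theorem A(2).** Write $G_{s,u}=E_\infty^{1,s+1,u}$ for the quotient $F^1/F^2$ in $\pi_{s,u}S$. By connectivity we may assume $s>0$. The element $\gamma_k$ lies in $F^1$, since $\pi_{4k-1,2k}kq=0$. By (J), $e(\gamma_k)$ has order $2^{\rho(k)}$, and
$$e(\eta\gamma_{2i})=\eta\beta^i\ne0,\qquad e(\eta^2\gamma_{2i})=\eta^2\beta^i\ne0. \tag{8}$$
Also $e(\tau a)=e(a)$. We distinguish three cases, according to the Chow degree $c=s-2u$.

*Case $c\le-2$.* By (8) and Lemma 4, the class of $\eta^j\gamma_{2i}$ is nonzero in $E_2^1$ for all $i,j\ge1$. By Corollary 6 there is room for nothing else. So these classes are a basis of $G$ in this range. By (8), $e$ is injective when $c=-2$.

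*Case $c=-1$.* Put $\Pi=\pi_{**}S/F^2$, which has subgroup $G$ and quotient $E_\infty^0$. By (S),
$$|\Pi_{2u-1,u}|\le|\Pi_{2u-1,u+1}|\cdot|{}^{AN}E_\infty^{1,2u}|.$$
The first factor is known from part (1) and the previous case. The second is given by (N).

| $u$ | $\Pi_{2u-1,u+1}$ | order of ${}^{AN}E_\infty^{1,2u}$ | elements of $\Pi_{2u-1,u}$ |
|---|---|---|---|
| $1$ | $0$ | $2$ | $\mu_0$ |
| $4i+1,\ i\ge1$ | $\mathbb F_2\{\eta^2\gamma_{2i}\}$ | $2$ | $\mu_i,\ \tau\eta^2\gamma_{2i}$ |
| $4i+2,\ i\ge0$ | $\mathbb F_2\{\eta^2\mu_i\}$ | $4$ | $\gamma_{2i+1}$ |
| $4i+3,\ i\ge0$ | $0$ | $1$ | none |
| $4i,\ i\ge1$ | $0$ | $2^{\rho(2i)}$ | $\gamma_{2i}$ |

In each row, the listed elements generate a subgroup whose order attains the bound. Indeed, $\mu_i$ is nonzero on the 0-line, the other elements are detected by $e$, and $2^{\rho(2i+1)}=8$.

So in this Chow degree $G$ consists of the groups $\mathbb Z/2^{\rho(k)}\{\gamma_k\}$ and $\mathbb F_2\{\tau\eta^2\gamma_{2i}\}$. The map $e$ is injective on each of them.

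*Case $c\ge0$.* By (2), $\tau:\pi_{s,u+1}S\to\pi_{s,u}S$ is bijective. By (K), $\tau$ is injective on $\pi_{s,u+1}kq$. So $\tau$ maps $F^1$ onto $F^1$, and $\tau:G_{s,u+1}\to G_{s,u}$ is surjective.

By induction on $c$, starting from $c=-2$ and $c=-1$, the map $e$ is injective on $G_{s,u+1}$. Since $e\tau=e$, it follows that $\tau:G_{s,u+1}\to G_{s,u}$ is bijective and that $e$ is injective on $G_{s,u}$.

*Assembling the cases.* The class of $\gamma_k$ generates a copy of $\mathbb Z/2^{\rho(k)}[\tau]$, starting in $(t,u)=(4k,2k)$. The class of $\eta^j\gamma_{2i}$ generates a copy of $\mathbb F_2[\tau]$ for $j=1,2$.

For $j\ge3$, the element $\tau\eta^j\gamma_{2i}$ is represented in a bidegree with $t<2u$ and $t-u=4i+1$. It is therefore zero in $G$, by Corollary 6.

Name the class of $\eta^j\gamma_{2i}$ by $\eta^{j-1}\beta^{i-1}y$. This gives the stated isomorphism.

*Periodicity.* Let $x\in E_1^{1,t,u}$ represent a nonzero class of $E_\infty^1$. If $t<2u$, then $\beta^mx\ne0$ for all $m$, by Corollary 6. If $t\ge2u$, we have shown that $e(x)\ne0$. Then $f_{\beta^mx}(3)=\beta^mf_x(3)\ne0$, so again $\beta^mx\ne0$ for all $m$. ∎

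## References

- [A1] J. F. Adams, *A periodicity theorem in homological algebra*, Proc. Cambridge Philos. Soc. 62 (1966).
- [A2] J. F. Adams, *On the groups $J(X)$, IV*, Topology 5 (1966).
- [AHS] J. F. Adams, A. S. Harris, R. M. Switzer, *Hopf algebras of cooperations for real and complex K-theory*, Proc. London Math. Soc. 23 (1971).
- [AM] M. Andrews, H. Miller, *Inverting the Hopf map*, J. Topol. 10 (2017).
- [ARØ] A. Ananyevskiy, O. Röndigs, P. A. Østvær, *On very effective hermitian K-theory*, arXiv:1712.01349.
- [B+] A. Beaudry, M. Behrens, P. Bhattacharya, D. Culver, Z. Xu, *On the $E_2$-term of the bo-Adams spectral sequence*, arXiv:1702.00230.
- [BH] T. Bachmann, M. J. Hopkins, *$\eta$-periodic motivic stable homotopy theory over fields*, arXiv:2005.06778.
- [BHo] T. Bachmann, M. Hoyois, *Norms in motivic homotopy theory*, Astérisque 425 (2021).
- [CQ] D. L. Culver, J. D. Quigley, *$kq$-resolutions I*, arXiv:1905.11952.
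- [DI] D. Dugger, D. C. Isaksen, *The motivic Adams spectral sequence*, Geom. Topol. 14 (2010).
- [GI] B. Gheorghe, D. C. Isaksen, *The structure of motivic homotopy groups*, Bol. Soc. Mat. Mex. 23 (2017).
- [HKO1] P. Hu, I. Kriz, K. Ormsby, *Convergence of the motivic Adams spectral sequence*, J. K-Theory 7 (2011).
- [HKO2] P. Hu, I. Kriz, K. Ormsby, *Remarks on motivic homotopy theory over algebraically closed fields*, J. K-Theory 7 (2011).
- [Is] D. C. Isaksen, *Stable stems*, Mem. Amer. Math. Soc. 262 (2019).
- [IS] D. C. Isaksen, A. Shkembi, *Motivic connective K-theories and the cohomology of $A(1)$*, arXiv:1002.2368.
- [LM] W. Lellmann, M. Mahowald, *The bo-Adams spectral sequence*, Trans. Amer. Math. Soc. 300 (1987), 593–623.
- [M1] M. Mahowald, *bo-resolutions*, Pacific J. Math. 92 (1981), 365–383.
- [M2] M. Mahowald, *An addendum to "bo-resolutions"*, Pacific J. Math. 111 (1984), 117–123.
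- [Man] L. Mantovani, *Localizations and completions in motivic homotopy theory*, arXiv:1810.04134.
- [Mo1] J. Morris, *On the ring of cooperations for real hermitian K-theory*, arXiv:2506.16672.
- [Mo2] J. Morris, *Rings of cooperations for hermitian K-theory over finite fields*, arXiv:2509.02786.
- [Mo3] J. Morris, *Periodic phenomena in stable motivic homotopy theory*, arXiv:2607.18165.
- [R] D. C. Ravenel, *Complex Cobordism and Stable Homotopy Groups of Spheres*, 2nd ed., AMS Chelsea, 2004.
- [V] V. Voevodsky, *Reduced power operations in motivic cohomology*, Publ. Math. IHÉS 98 (2003).
- [WØ] G. M. Wilson, P. A. Østvær, *Two-complete stable motivic stems over finite fields*, Algebr. Geom. Topol. 17 (2017).
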